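\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem*{remark}{Remark}
\newcommand{\E}{\mathbf{E}}
\newcommand{\En}{\mathrm{E}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\Gr}{\mathcal{S}}
\newcommand{\ex}{\mathcal{E}}
\newcommand{\e}{\mathrm{e}}
\newcommand{\id}{\mathrm{Id}}
\newcommand{\hs}[1]{\|#1\|_{S_2}^2}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\rank}{rank}
\DeclareMathOperator{\dv}{div}

\title{Averaged projections and the exact minimax risk\\ of low-rank matrix estimation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
\noindent
Let $X=C+\En$, where $C$ is an unknown $M\times N$-matrix of rank at most $r$ and $\En$ has independent centered Gaussian entries of variance $\sigma^2$. We show that the minimax risk for estimating $C$ in squared Hilbert--Schmidt norm is exactly $\sigma^2r(M+N-r)$, the noise variance times the number of free parameters. For complex matrices this holds for all $M$, $N$ and $r$. For real matrices it holds as soon as $\max(M,N)-r$ exceeds an absolute constant. Some such condition is necessary, because the identity fails for five pairs of coranks. The value is attained by an exponentially weighted average of all rank-$r$ projections of $X$, combined in some regimes with shrinkage of Efron--Morris type. The averaged projection also satisfies a sharp oracle inequality for matrices of arbitrary rank.
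\end{abstract}

\section{Introduction}

An $M\times N$-matrix of rank $r$ has
\[
d\ :=\ r(M+N-r)
\]
free parameters. If a vector in a known $d$-dimensional linear space is observed in Gaussian white noise of variance $\sigma^2$, the minimax quadratic risk is $\sigma^2d$, and projecting the observation attains it. Matrices of rank at most $r$ do not form a linear space, and projecting onto them costs more. For $M=N$, $r=1$ and zero signal, the risk is $4\sigma^2M(1+o(1))$ by \cite{BY}, about twice $\sigma^2d$.

Consider the model
\begin{equation}\label{model}
X\ =\ C+\En,\qquad C\in\K^{M\times N},\qquad \K\in\{\R,\mathbb C\},
\end{equation}
where the entries of $\En$ are independent centered Gaussians with $\E|\En_{ij}|^2=\sigma^2$, circular in the complex case. Throughout, $1\le r<M\le N$, and we call
\[
a\ :=\ M-r\ \le\ b\ :=\ N-r
\]
the coranks. Thus $d=MN-ab$. Let $\Gr_{M,r}$ be the set of orthogonal projections of rank $r$ on $\K^M$, and let the empirical projection $\hat\pi_r$ maximize $\hs{\pi X}$ over $\Gr_{M,r}$. Rohde \cite{Ro} studied the accuracy of $\hat\pi_r$ for real square matrices through
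\begin{equation}\label{delta}
\delta_C\ :=\ \E\hs{\hat\pi_rX}-\max_{\pi\in\Gr_{M,r}}\E\hs{\pi X},
\end{equation}
and Jurczak \cite{Ju} extended her upper bounds to non-Gaussian noise. Her results show that choosing the projection from the data has a cost of the same order as $\sigma^2d$, even for very favorable $C$. This leads to two questions about the minimax risk
\[
R_\K\ :=\ \inf_{\hat C}\ \sup_{\rank(C)\le r}\E\hs{\hat C-C},
\]
where the infimum runs over all estimators.
\begin{itemize}
\item[(A)] Is the loss against $\sigma^2d$ a defect of the empirical projection, or must every estimator pay for not knowing the singular spaces?
\item[(B)] What is the value of $R_\K$ for fixed $M$, $N$ and $r$?
\end{itemize}
For sparse vectors, the corresponding price is an unbounded logarithmic factor \cite{DJHS}. For matrices it has long been known that $R_\R$ is of the order $\sigma^2d$; see \cite{BSW,CP,Gi,RT} for this and more general observation schemes. Donoho and Gavish \cite{DG} gave a lower bound asymptotic to $\sigma^2d$ and showed that soft thresholding of singular values stays asymptotically within a factor three of it. For fixed rank and $M=N\to\infty$, the worst-case limiting risk is $5\sigma^2rM$ for $\hat\pi_rX$, $3\sigma^2rM$ for the best hard threshold, and $2\sigma^2rM$ for the best singular value shrinker \cite{GD1,GD2,SN}. For rank proportional to the dimension, limiting Bayes rules under invariant priors are studied in \cite{PM,Tr}. These results are asymptotic or leave a constant factor open. To our knowledge, $R_\K$ has not been determined for any finite $M,N$ and $1\le r<M$.

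Our findings are as follows.

\begin{theorem}[Exact minimax risk, real case]\label{thm:real}
There is an absolute constant $b_0$ such that
\[
R_\R\ =\ \sigma^2r(M+N-r)\qquad\text{whenever } N-r\ge b_0 .
\]
For all $M,N,r$, it holds that $\sigma^2d\le R_\R\le\sigma^2(d+b_0^2)$.
\end{theorem}

\begin{theorem}[Exceptional coranks]\label{thm:exc}
If $3ab>(a+b-1)^2$, that is, if $(a,b)$ is one of
\[
(1,1),\quad(1,2),\quad(2,2),\quad(2,3),\quad(3,3),
\]
then $R_\R>\sigma^2r(M+N-r)$ for every $r\ge1$.
\end{theorem}

\begin{theorem}[Exact minimax risk, complex case]\label{thm:complex}
For all $M,N,r$,
\[
R_{\mathbb C}\ =\ \sigma^2r(M+N-r).
\]
Moreover, there is an estimator $\hat C$ such that, for every $C\in\mathbb C^{M\times N}$,
\[
\E\hs{\hat C-C}\ \le\ \min_{\rank(A)\le r}\hs{A-C}+\sigma^2r(M+N-r).
\]
\end{theorem}

Thus, apart from finitely many pairs of coranks in the real case, estimating a low-rank matrix is exactly as hard as estimating a vector in a known space of the same dimension. We have not optimized $b_0$. The finitely many pairs with $b<b_0$ that are not listed in Theorem \ref{thm:exc} remain undecided in general.

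The estimator replaces the maximization defining $\hat\pi_r$ by an average. With $\beta=1$ for $\K=\R$ and $\beta=2$ for $\K=\mathbb C$, let
\begin{equation}\label{avg}
\bar\pi_r\ :=\ \frac{\int\pi\exp\big(\beta\hs{\pi X}/(4\sigma^2)\big)\,d\pi}{\int\exp\big(\beta\hs{\pi X}/(4\sigma^2)\big)\,d\pi},
\end{equation}
where $d\pi$ is the uniform distribution on $\Gr_{M,r}$. Exponential weighting of projections at this temperature, and the risk identity behind it, are due to Leung and Barron \cite{LB}. The usual analysis continues with a free energy bound, which produces logarithmic factors for low-rank priors; see \cite{Da}. We instead bound the mean energy of the weights directly, and find that each dimension of the Grassmann manifold contributes what it would in a flat space. Over $\mathbb C$ this is an exact inequality. Over $\R$ there is an error term, and we show that it is outweighed by a second-order contribution to Rohde's quantity $\delta_C$.

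Section \ref{sec:pre} fixes the notation and states the risk identity. Section \ref{sec:res} bounds the residual of the empirical projection. The complex case is treated in Section \ref{sec:complex}, and the main result for real matrices is stated in Section \ref{sec:main}. Section \ref{sec:lower} contains the lower bounds and Section \ref{sec:cons} some statistical consequences. The two longer proofs are given in Sections \ref{sec:proofmain} and \ref{sec:proofexc}.

\section{Preliminaries}\label{sec:pre}

\subsection{Notation}
By scaling, we assume $\sigma=1$ except in Section \ref{sec:cons}. We write $\|\cdot\|_{S_2}$ and $\|\cdot\|_{S_\infty}$ for the Hilbert--Schmidt and spectral norms, $A^*$ for the adjoint, $\pi^\perp=\id-\pi$, and $\nu=N-M$. The letter $c$ denotes positive absolute constants that may change from line to line, and $\lesssim$ means inequality up to such a constant.

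The singular values of $C$ are $\lambda_1\ge\dots\ge\lambda_M$. We write $X=\sum_is_iu_iv_i^*$, where $s_1>\dots>s_M>0$ almost surely, and set $l_i=s_i^2$ and $L=XX^*$. Define
\[
T\ :=\ \hs{\hat\pi_r^\perp X}\ =\ \sum_{j>r}l_j,\qquad
\ex(\pi)\ :=\ \hs{\pi^\perp X}-T\ \ge\ 0 .
\]
For fixed $X$, brackets $\langle\cdot\rangle$ denote the mean under the probability measure on $\Gr_{M,r}$ with density proportional to $\exp(-\beta\ex(\pi)/4)$. Thus $\bar\pi_r=\langle\pi\rangle$. This measure is invariant under each reflection $\id-2u_iu_i^*$. Therefore
\begin{equation}\label{q}
\langle\pi^\perp\rangle=\sum_{i=1}^Mq_iu_iu_i^*,\qquad 0\le q_i\le1,\qquad \sum_iq_i=a,\qquad \sum_il_iq_i=T+\langle\ex\rangle,
\end{equation}
where the $q_i$ are smooth functions of $(l_1,\dots,l_M)$ with bounded derivatives.

\subsection{A basic identity for averaged projections}
The following is the identity of Leung and Barron \cite{LB} in our setting. The divergence is taken with respect to the $\beta MN$ real coordinates of $X$.

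\begin{lemma}\label{lem:LB}
The map $F(X)=X-\bar\pi_rX$ satisfies
\begin{equation}\label{pointwise}
\frac2\beta\dv F-\hs{F}\ =\ 2aN-T-\langle\ex\rangle .
\end{equation}
Consequently, for every $C$,
\begin{equation}\label{risk}
\E\hs{\bar\pi_rX-C}\ =\ d+\big(\E T-ab\big)+\big(\E\langle\ex\rangle-2ar\big).
\end{equation}
\end{lemma}

\begin{proof}
We have $F=\langle\pi^\perp X\rangle$, with weights proportional to $\exp(-\beta\hs{\pi^\perp X}/4)$. The exponent has gradient $-\frac\beta2\pi^\perp X$, and $X\mapsto\pi^\perp X$ has divergence $\beta aN$. Hence
\[
\dv F\ =\ \beta aN-\frac\beta2\Big(\big\langle\hs{\pi^\perp X}\big\rangle-\hs F\Big),
\]
which is \eqref{pointwise}. By Stein's formula \cite{St}, the risk of $X-F$ is $MN-\E\big(\frac2\beta\dv F-\hs F\big)$. Since $MN-2aN+ab+2ar=d$, we obtain \eqref{risk}.
\end{proof}

We bound the two brackets in \eqref{risk} separately.

\section{The residual of the empirical projection}\label{sec:res}

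\begin{proposition}\label{prop:res}
(i) For every $C\in\K^{M\times N}$, it holds that $\E T\le ab+\sum_{j>r}\lambda_j^2$.

(ii) Let $\K=\R$ and $\rank(C)\le r$. Then there are a random $M\times r$-matrix $B$ of full rank and an independent standard Gaussian $a\times b$-matrix $G$ such that, in a suitable fixed orthonormal basis,
\begin{equation}\label{decomp}
L\ =\ BB^*+\begin{pmatrix}0&0\\0&GG^*\end{pmatrix}.
\end{equation}
With $g:=\|G\|_{S_\infty}^2$ and $H:=\tr(B^*B)^{-1}$,
\begin{equation}\label{gain}
l_{r+1}\le g,\qquad \sum_{i\le r}\frac1{l_i}\le H,\qquad \E T\ \le\ ab-\frac{ab}4\,\E\min(1,H).
\end{equation}
\end{proposition}

\begin{proof}
Choose a basis of left singular vectors of $C$. Let $Y$ consist of the first $r$ rows of $X$, and $Z$ of the remaining $a$ rows. Then $Y$ and $Z$ are independent, and $\hs{\E Z}=\sum_{j>r}\lambda_j^2$. Let $(V_1,V_0)$ be a unitary matrix, depending only on $Y$, whose last $b$ columns $V_0$ span the kernel of $Y$. Then
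\[
X(V_1,V_0)\ =\ \begin{pmatrix}YV_1&0\\ZV_1&ZV_0\end{pmatrix}.
\]
Since $T$ is the squared distance from $X$ to the matrices of rank at most $r$, we have $T\le\hs{ZV_0}$. Conditioning on $Y$ gives (i).

In case (ii), $\E Z=0$. So $G_1:=ZV_1$ and $G:=ZV_0$ are standard Gaussian matrices, independent of each other and of $Y$. Put $B:=XV_1$. This gives \eqref{decomp}, and Weyl's inequalities give the first two claims in \eqref{gain}. Projecting onto the range of $B$ shows
\[
\E(T\,|\,B)\ \le\ \E\bigg(\Big\|\big(\id-B(B^*B)^{-1}B^*\big)\binom0G\Big\|_{S_2}^2\ \bigg|\ B\bigg)\ =\ b\Big(a-\tr G_1(B^*B)^{-1}G_1^*\Big).
\]
Let $z^*$ be one of the $a$ rows of $G_1$. The matrix $A:=B^*B-zz^*$ is positive definite and independent of $z$, and $z^*(B^*B)^{-1}z=\zeta/(1+\zeta)$ with $\zeta:=z^*A^{-1}z$. Given $A$, the variable $\zeta$ has mean $t:=\tr A^{-1}\ge H$ and second moment at most $3t^2$. By the Cauchy--Schwarz inequality,
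\[
\E\Big(\frac\zeta{1+\zeta}\ \Big|\ A\Big)\ \ge\ \frac{t^2}{t+3t^2}\ \ge\ \frac14\min(1,t).
\]
Summing over the rows of $G_1$ completes the proof.
\end{proof}

\begin{remark}
Definition \eqref{delta} can be rewritten as $\delta_C-r(M-r)=ab+\sum_{j>r}\lambda_j^2-\E T$. Part (i) therefore says that $\delta_C\ge r(M-r)$, a lower bound of the order conjectured in \cite{Ro}. By \eqref{risk}, any surplus in this inequality is subtracted from the risk of the averaged projection.
\end{remark}

\section{The complex case -- equipartition on the Grassmann manifold}\label{sec:complex}

We use the classical distribution of the principal angles between a fixed and a uniform subspace \cite{Ja,ES}. Fix $X$ and put $n=\min(r,a)$. Let $(x_i)_{i\le n}$ and $(y_i)_{i\le n}$ be uniformly distributed orthonormal systems in the range and the kernel of $\hat\pi_r$, respectively. Let $w\in(0,1)^n$ have density proportional to
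\begin{equation}\label{jacobi}
\prod_{i<j}|w_i-w_j|^\beta\ \prod_iw_i^{\beta(|a-r|+1)/2-1}(1-w_i)^{\beta/2-1},
\end{equation}
the three objects being independent. If each direction $x_i$ in the range of $\hat\pi_r$ is replaced by $\sqrt{1-w_i}\,x_i+\sqrt{w_i}\,y_i$, the resulting projection $\pi$ is uniform on $\Gr_{M,r}$. Since $x_i^*Ly_i=0$,
\begin{equation}\label{linear}
\ex(\pi)=\sum_{i=1}^nh_iw_i,\qquad h_i:=x_i^*Lx_i-y_i^*Ly_i\ \ge\ 0 .
\end{equation}
We also put
\[
W\ :=\ \sum_{i=1}^nw_i\ =\ \tr(\hat\pi_r\pi^\perp),\qquad\text{so that}\qquad \langle W\rangle=\sum_{i\le r}q_i\le n .
\]

\begin{proposition}\label{prop:complex}
If $\K=\mathbb C$, then $\langle\ex\rangle\le2ar$ for every $X$.
\end{proposition}

\begin{proof}
Condition on $(x_i)$ and $(y_i)$. For $\beta=2$ the factors $1-w_i$ disappear from \eqref{jacobi}. What remains is a nonnegative function $p$, homogeneous of degree $n(n-1)+n|a-r|=ar-n$. Let $Z(t)=\int_{[0,1]^n}p(w)\e^{-t\sum h_iw_i}dw$. Then
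\[
t^{ar}Z(t)\ =\ \int_{[0,t]^n}p(w)\e^{-\sum h_iw_i}\,dw
\]
is increasing in $t$, so $-Z'(t)/Z(t)\le ar/t$. At $t=1/2$, the left-hand side is the conditional mean of $\ex$.
\end{proof}

Inserting Propositions \ref{prop:res}(i) and \ref{prop:complex} into \eqref{risk} proves the oracle inequality of Theorem \ref{thm:complex} for $\hat C=\bar\pi_rX$. In particular $R_{\mathbb C}\le d$. The reverse inequality follows from Lemma \ref{lem:lower} below.

\section{The main result -- a minimax estimator for real matrices}\label{sec:main}

For $\K=\R$, the density \eqref{jacobi} contains the factors $(1-w_i)^{-1/2}$. They favor large angles and invalidate the preceding argument. We shall prove instead that
\[
\langle\ex\rangle\ \le\ 2ar+c\sqrt{M\log M}\,\langle W\rangle .
\]
The error is small when $\langle W\rangle$ is, that is, when the weights concentrate near $\hat\pi_r$. In any case, $\E\langle W\rangle$ turns out to be controlled by the quantity $\E\min(1,H)$, which enters \eqref{gain} with a negative sign. This settles the problem if $ab$ is large compared with $N\sqrt{M\log M}$.

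In the remaining cases we average only over the $k$ weakest of the $r$ leading directions, and shrink the others in the manner of Efron and Morris \cite{EM}. Let $0\le k\le r$ and $m:=a+k$. Define
\[
t_k:=\nu+2k-1,\qquad
\vartheta_k(x):=\begin{cases}x,&k=0,\\ 3k+c_1a+2x,&k\ge1,\end{cases}\qquad
\tau:=\max\big(t_k,\vartheta_k(l_{r+1})\big),
\]
where the absolute constant $c_1\in\mathbb N$ is that of Lemma \ref{lem:norm}. For $j>r-k$, let $q_j$ be the coefficients \eqref{q} of the rank-$k$ averaged projection of an $m\times(m+\nu)$-matrix with singular values $s_{r-k+1},\dots,s_M$. For $k=0$ this means $q_j=1$. Set
\begin{equation}\label{est}
\hat C_k\ :=\ \sum_{i\le r-k}\Big(s_i-\frac\tau{s_i}\Big)u_iv_i^*\ +\ \sum_{j>r-k}(1-q_j)s_ju_jv_j^* .
\end{equation}
Thus $\hat C_r=\bar\pi_rX$, while $\hat C_0$ is given in closed form.

\begin{theorem}\label{thm:main}
Let $\K=\R$. There are absolute constants $c$ and $b_0$ with the following properties.

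(i) For every $C\in\R^{M\times N}$,
\[
\E\hs{\bar\pi_rX-C}\ \le\ \sum_{j>r}\lambda_j^2+d+c\,r\sqrt{M\log M}.
\]

(ii) If $ab\ge cN\sqrt{M\log M}$, then $\E\hs{\bar\pi_rX-C}\le d$ for all $C$ of rank at most $r$.

(iii) Suppose $b\ge b_0$. Take $k=0$ if $b\ge16a$, and $k=\min\big(r,(c_1+34)b\big)$ otherwise. Then $\E\hs{\hat C_k-C}\le d$ for all $C$ of rank at most $r$.
\end{theorem}

The proof is given in Section \ref{sec:proofmain}. Part (iii) yields the upper bounds of Theorem \ref{thm:real}, because for $b<b_0$ the estimator $X$ has risk $MN=d+ab\le d+b_0^2$.

\begin{remark}
Since $d\ge rN$, the last term in (i) is at most $c\,d\sqrt{(\log N)/N}$, uniformly in $r$ and $C$. Part (ii) applies to all ranks $r\le(1-\varepsilon)M$ and all $N\ge M$, once $M\ge M_0(\varepsilon)$. The proof also shows that $\hat C_0$ is minimax under the explicit condition $(\sqrt a+\sqrt b+2)^2\le2(b-a-1)$. For $k\ge1$ the coefficients $q_j$ are integrals over a Grassmann manifold, and we do not address the cost of computing them.
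\end{remark}

\section{Lower bounds}\label{sec:lower}

For a prior $\mu$ on a space of matrices or vectors, let $\mathcal B(\mu)$ be its Bayes risk under standard Gaussian noise. The first bound sends some singular values to infinity, as in \cite{DG}.

\begin{lemma}\label{lem:lower}
Let $0\le j\le r$, and let $\mu$ be a compactly supported prior on the $(M-j)\times(N-j)$-matrices of rank at most $r-j$. Then
\[
R_\K\ \ge\ j(M+N-j)+\mathcal B(\mu).
\]
\end{lemma}

\begin{proof}
Let $D\sim\mu$. Independently, let the blocks $(A_{11},A_{12},A_{21})$, of sizes $j\times j$, $j\times(N-j)$ and $(M-j)\times j$, have a compactly supported prior $\mu'$. For large $t$, the matrix
\[
C_t\ =\ \begin{pmatrix}t\,\id+A_{11}&A_{12}\\A_{21}&D+A_{21}(t\,\id+A_{11})^{-1}A_{12}\end{pmatrix}
\]
has rank $j+\rank(D)\le r$. Subtracting the known block $t\,\id$ does not change the Bayes risk, and the remaining matrix converges uniformly to the one with blocks $A_{11},A_{12},A_{21},D$. The posterior means are then bounded and converge pointwise, so the Bayes risk converges to $\mathcal B(\mu')+\mathcal B(\mu)$. Finally, the supremum of $\mathcal B(\mu')$ over $\mu'$ is the minimax risk $j(M+N-j)$ for an unrestricted mean.
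\end{proof}

Taking $j=r$ gives $R_\K\ge d$. This completes the proofs of Theorems \ref{thm:real} and \ref{thm:complex}, given Theorem \ref{thm:main}. Taking $j=r-1$ and noting that $(r-1)(M+N-r+1)=d-(a+b+1)$, we see that Theorem \ref{thm:exc} is a consequence of the next result.

\begin{theorem}\label{thm:rankone}
If $3ab>(a+b-1)^2$, there is a compactly supported prior $\mu$ on the real $(a+1)\times(b+1)$-matrices of rank one with $\mathcal B(\mu)>a+b+1$.
\end{theorem}

The proof is given in Section \ref{sec:proofexc}.

\begin{remark}
The threshold has a geometric reading in the spirit of second-order minimax theory \cite{Le}. The rank-one matrices form a cone of dimension $a+b+1$. At distance $\lambda$ from the vertex, its curvature raises the risk by $3ab/\lambda^2$ to leading order. Shrinkage toward the vertex can save $(a+b-1)^2/\lambda^2$, as in the James--Stein estimator. We conjecture that the five pairs in which curvature wins are the only exceptions to $R_\R=d$.
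\end{remark}

\section{Consequences on statistical estimation problems}\label{sec:cons}

In this section $\K=\R$ and $\sigma>0$ is arbitrary.

\subsection{The empirical projection}
At $C=0$, the risk of $\hat\pi_rX$ is $\sigma^2MN-\E T$, which is strictly larger than $\sigma^2d$ by \eqref{gain}. Hence the empirical projection is never minimax when $N-r\ge b_0$. This answers question (A): the whole loss against $\sigma^2d$ can be removed, in finite samples and simultaneously for all $C$ of rank at most $r$.

\subsection{Reduced-rank regression}
Consider the model $Y=ZA+\En$ of \cite{BSW,Gi}, with $N$ responses, a fixed design $Z$ of rank $p$, and $\rank(A)\le r<\min(p,N)$. If the columns of $U$ form an orthonormal basis of the range of $Z$, then $U^*Y$ is sufficient and follows \eqref{model}. Its mean $U^*ZA$ runs through all $p\times N$-matrices of rank at most $r$. So if $\max(p,N)-r\ge b_0$, then for every such design
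\[
\inf_{\hat A}\ \sup_{\rank(A)\le r}\E\hs{Z(\hat A-A)}\ =\ \sigma^2r(p+N-r).
\]

\subsection{Random low-rank matrices}
Let $N-r\ge b_0$, and let $C$ be any random matrix of rank at most $r$, independent of $\En$, with $P:=\E\hs C<\infty$. No invariance or independence of the factors is assumed. By Theorem \ref{thm:real}, the minimum mean squared error is at most $\min(P,\sigma^2d)$ at every noise level. The formula of Guo, Shamai and Verd\'u \cite{GSV} then bounds the mutual information:
\[
I(C;X)\ \le\ \frac12\int_0^{1/\sigma^2}\min\Big(P,\frac dt\Big)dt\ =\ \frac d2\log\frac{\e P}{\sigma^2d}\qquad\text{if }P\ge\sigma^2d .
\]
This is within $d/2$ of the capacity of a $d$-dimensional Gaussian channel with the same total power.

\section{Proof of Theorem \ref{thm:main}}\label{sec:proofmain}

Throughout, $\K=\R$. The first two subsections contain deterministic estimates, valid for every $X$ with positive singular values and all $1\le r<M$.

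\subsection{The mean energy}

\begin{lemma}\label{lem:energy}
It holds that $\langle\ex\rangle\le2ar+c\sqrt{M\log M}\,\langle W\rangle$.
\end{lemma}

\begin{proof}
It suffices to argue conditionally on $(x_i)$ and $(y_i)$. By \eqref{jacobi} and \eqref{linear}, the density of $w$ is then proportional to
\[
\rho(w)=\prod_{i<j}|w_i-w_j|\ \prod_iw_i^\gamma(1-w_i)^{-1/2}\e^{-h_iw_i/4},\qquad \gamma:=\frac{|a-r|-1}2\ \ge\ -\frac12 .
\]
Note that $n+\gamma+1=(M+1)/2$ and $n(n+1)/2+n\gamma=ar/2$. For the two functions $f$ used below, $f(w_i)\rho(w)$ vanishes at $w_i=0$ and $w_i=1$, and all terms are integrable. Integration by parts gives
\begin{equation}\label{virial}
\frac14\Big\langle\sum_ih_if(w_i)\Big\rangle=\Big\langle\sum_{i<j}\frac{f(w_i)-f(w_j)}{w_i-w_j}+\sum_i\Big(f'(w_i)+\frac{\gamma f(w_i)}{w_i}+\frac{f(w_i)}{2(1-w_i)}\Big)\Big\rangle .
\end{equation}

\emph{Step 1.} For $f(w)=w(1-w)$ the difference quotient is $1-w_i-w_j$, and \eqref{virial} reads
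\begin{equation}\label{step1}
\frac14\Big\langle\sum_ih_iw_i(1-w_i)\Big\rangle\ =\ \frac{ar}2-\frac M2\langle W\rangle .
\end{equation}

\emph{Step 2.} For $f(w)=w^2(1-w)^{3/4}$ the difference quotient is at most $w_i+w_j$, because the second factor of $f$ is decreasing and lies in $[0,1]$. The summand in the last sum of \eqref{virial} equals
\[
(2+\gamma)w_i(1-w_i)^{3/4}-\tfrac14w_i^2(1-w_i)^{-1/4}.
\]
The left-hand side of \eqref{virial} is nonnegative. Therefore
\begin{equation}\label{step2}
\Big\langle\sum_iw_i^2(1-w_i)^{-1/4}\Big\rangle\ \le\ 2(M+1)\langle W\rangle .
\end{equation}

\emph{Step 3.} It remains to bound $\sum h_iw_i^2$. Here \eqref{virial} is not available because of the singularity at $w_i=1$, so we use a finite displacement. For $0<\varepsilon\le1/4$, the map $\Phi(w)=(w_i-\varepsilon w_i^2)_{i\le n}$ is injective from the cube into itself. Hence
\[
\Big\langle\frac{\rho(\Phi(w))}{\rho(w)}\prod_i(1-2\varepsilon w_i)\Big\rangle\ \le\ 1 .
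\]
By Jensen's inequality, $\frac\varepsilon4\langle\sum_ih_iw_i^2\rangle\le\langle\Sigma_1+\frac12\Sigma_2\rangle$, where
\begin{align*}
\Sigma_1&=-\sum_{i<j}\log\big(1-\varepsilon(w_i+w_j)\big)-\sum_i\Big(\log(1-2\varepsilon w_i)+\gamma\log(1-\varepsilon w_i)\Big),\\
\Sigma_2&=\sum_i\log\Big(1+\frac{\varepsilon w_i^2}{1-w_i}\Big).
\end{align*}
For $0\le x\le2\varepsilon$ we have $x\le-\log(1-x)\le(1+2\varepsilon)x$. We use the lower bound for the last term of $\Sigma_1$ if $\gamma=-1/2$, and the upper bound in all other cases. This gives
\[
\Sigma_1\ \le\ \varepsilon(1+3\varepsilon)(n+\gamma+1)W\ =\ \varepsilon(1+3\varepsilon)\frac{M+1}2\,W .
\]
A summand of $\Sigma_2$ is at most $w_i$ if $w_i\le1/2$. If $w_i>1/2$, the inequality $\log z\le\log M+z/M$, applied to $z=(1-w_i)^{-1/4}$, shows that the summand is at most
\[
\log\frac1{1-w_i}\ \le\ 8w_i\log M+\frac{16}Mw_i^2(1-w_i)^{-1/4}.
\]
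By \eqref{step2} and $M\ge2$, it follows that $\langle\Sigma_2\rangle\le(8\log M+49)\langle W\rangle$. Adding \eqref{step1}, we obtain
\[
\frac14\langle\ex\rangle\ \le\ \frac{ar}2+\Big(\frac12+\frac32\varepsilon(M+1)+\frac{8\log M+49}{2\varepsilon}\Big)\langle W\rangle .
\]
The choice $\varepsilon=\frac14\sqrt{(\log M)/M}$ proves the lemma.
\end{proof}

\subsection{The spectral norm of the residual}

Let $\Lambda(\pi):=\|\pi^\perp L\pi^\perp\|_{S_\infty}=\|\pi^\perp L^{1/2}\|_{S_\infty}^2$.

\begin{lemma}\label{lem:norm}
There is an absolute constant $c_1\in\mathbb N$ such that $\langle\Lambda\rangle\le3r+c_1a+2l_{r+1}$. Moreover,
\begin{equation}\label{lq}
l_jq_j\le\langle\Lambda\rangle\quad\text{for all }j,\qquad\sum_jl_jq_j\le a\langle\Lambda\rangle .
\end{equation}
\end{lemma}

\begin{proof}
Since $l_jq_j=\langle\|\pi^\perp L^{1/2}u_j\|^2\rangle$ and $\pi^\perp$ has rank $a$, the bounds \eqref{lq} are immediate.

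Given $\pi$, let $z_1,\dots,z_a$ be a uniform orthonormal basis of its kernel, and include this randomness in $\langle\cdot\rangle$. The frame $(z_j)$ then has density proportional to $\prod_j\exp(-z_j^*Lz_j/4)$ with respect to the uniform distribution. Given $z_2,\dots,z_a$, the vector $z_1$ lies on the unit sphere of an $(r+1)$-dimensional space. By the Courant--Fischer theorem, the minimum $\ell$ of $z^*Lz$ on this sphere is at most $l_{r+1}$.

Let $z_0$ be a minimizer, and write $z_1=\pm\sqrt{1-t}\,z_0+\sqrt t\,z'$ with a unit vector $z'\perp z_0$. Then $z_1^*Lz_1=\ell+th$, where $h=h(z')\ge0$. Given $z'$ as well, $t\in(0,1)$ has density proportional to $t^{r/2-1}(1-t)^{-1/2}\e^{-th/4}$. The function $(1-t)^{-1/2}$ is increasing and $\e^{-th/8}$ is decreasing. So Chebyshev's integral inequality for the measure $t^{r/2-1}dt$ gives
\begin{align*}
\int_0^1t^{r/2-1}(1-t)^{-1/2}\e^{-th/8}dt\ &\le\ \kappa_r\int_0^1t^{r/2-1}\e^{-th/8}dt\\
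&\le\ \kappa_r2^{r/2}\int_0^1t^{r/2-1}(1-t)^{-1/2}\e^{-th/4}dt ,
\end{align*}
where $\kappa_r=\sqrt\pi\,\Gamma(\frac r2+1)/\Gamma(\frac{r+1}2)\le3\sqrt r$, and the second step substitutes $2t$ for $t$. Hence
\[
\big\langle\e^{z_1^*Lz_1/8}\big\rangle\ \le\ 3\sqrt r\,2^{r/2}\e^{l_{r+1}/8}.
\]
On the other hand, given $\pi$, the vector $z_1$ is uniform on a sphere in $\R^a$. With probability at least $\e^{-ca}$, its squared inner product with a leading eigenvector of $\pi^\perp L\pi^\perp$ exceeds $0.95$, and then $z_1^*Lz_1\ge0.95\Lambda$. Thus $\langle\e^{0.95\Lambda/8}\rangle\le\e^{ca}\langle\e^{z_1^*Lz_1/8}\rangle$. Jensen's inequality yields
\[
0.95\langle\Lambda\rangle\ \le\ 4r\log2+4\log r+l_{r+1}+ca .
\]
The claim follows because $4\log2/0.95<2.92$.
\end{proof}

\subsection{The final arguments}

Part (i) of the theorem follows from \eqref{risk}, Proposition \ref{prop:res}(i), Lemma \ref{lem:energy} and $W\le r$. From now on $\rank(C)\le r$, and $B,G,g,H$ are as in Proposition \ref{prop:res}(ii).

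\medskip\noindent
\emph{Step 1: the unbiased risk estimate.}
Write $\hat C_k=X-F$ with $F=\sum_iF_iu_iv_i^*$. Thus $F_i=\tau/s_i$ for $i\le r-k$, and $F_j=s_jq_j$ for $j>r-k$. The divergence of such a map is
\begin{equation}\label{div}
\dv F\ =\ \sum_i\Big(\frac{\partial F_i}{\partial s_i}+\frac{\nu F_i}{s_i}\Big)+2\sum_{i<j}\frac{s_iF_i-s_jF_j}{l_i-l_j},
\end{equation}
see \cite{CST}, and
\begin{equation}\label{sure}
\E\hs{\hat C_k-C}\ =\ MN-\E\big(2\dv F-\hs F\big).
\end{equation}
As $F$ need not be smooth, we justify \eqref{sure} directly. Given the singular vectors, the ordered singular values have density proportional to
\[
\prod_{i<j}(l_i-l_j)\ \prod_is_i^\nu\exp\big(-\tfrac12(s_i-u_i^*Cv_i)^2\big),
\]
and $s_i-u_i^*Cv_i=u_i^*\En v_i$. Each $F_i$ is smooth in its own variable $s_i$, so we may integrate by parts in $s_i$ with the other variables fixed. No boundary terms arise, since the density vanishes at $s_i=s_{i+1}$ and $F_M$ vanishes at $s_M=0$. All terms are integrable, since they are bounded by a polynomial in $s$ times $1+\sum_{i<j}(l_i-l_j)^{-1}$. This gives $\E\tr(\En^*F)=\E\dv F$, and hence \eqref{sure}.

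Consider first the terms of $2\dv F-\hs F$ that involve only indices larger than $r-k$. By \eqref{div}, they form the left-hand side of \eqref{pointwise} for the $m\times(b+k)$-matrix used to define the $q_j$. This matrix has the same coranks $a,b$ and the same residual $T$. If $k\ge1$, Lemmas \ref{lem:LB} and \ref{lem:energy} bound these terms from below by
\[
2ab-T-c\sqrt{m\log m}\;Q,\qquad Q:=\sum_{r-k<j\le r}q_j .
\]
If $k=0$, they equal $2ab-T$, and $Q=0$. In both cases, by Lemma \ref{lem:norm} or trivially,
\begin{equation}\label{lqk}
l_jq_j\le\vartheta_k(l_{r+1})\le\tau\quad(j>r-k),\qquad\sum_{j>r-k}l_jq_j\le a\tau .
\end{equation}

Now consider the remaining terms. Pairs $i<j\le r-k$ contribute zero to \eqref{div}. An index $i\le r-k$, together with its pairs $(i,j)$ for $j>r-k$, contributes
\[
\frac{2(\nu-1)\tau-\tau^2}{l_i}+4\sum_{j>r-k}\frac{\tau-l_jq_j}{l_i-l_j}\ \ge\ \frac{2(\nu-1)\tau-\tau^2+4(m-a)\tau}{l_i}\ =\ \frac{\varphi(l_{r+1})}{l_i}.
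\]
Here we used \eqref{lqk}, and
\[
\varphi(x)\ :=\ t_k^2-\big(\vartheta_k(x)-t_k\big)_+^2
\]
is a decreasing function. Put $H_0:=\sum_{i\le r-k}1/l_i$. Since $l_{r+1}\le g$, \eqref{sure} and \eqref{gain} give
\begin{equation}\label{master}
\E\hs{\hat C_k-C}\ \le\ d-\frac{ab}4\E\min(1,H)+c\sqrt{m\log m}\;\E Q-\E\big(H_0\,\varphi(g)\big).
\end{equation}

\medskip\noindent
\emph{Step 2: the term $\E Q$.}
The variable $\xi:=(\sqrt g-\sqrt a-\sqrt b)_+$ satisfies $\mathbf P(\xi>t)\le\e^{-t^2/2}$ for $t>0$, see \cite{DS}. So $\E\xi^4\le8$. By Minkowski's inequality, for $0\le t\le(\sqrt a+\sqrt b)^2$,
\begin{equation}\label{gnorm}
\|(g-t)_+\|_{L_2}\ \le\ (\sqrt a+\sqrt b+2)^2-t,\qquad\text{and in particular}\quad\|g\|_{L_2}\le16b .
\end{equation}
By \eqref{q}, \eqref{lqk} and \eqref{gain}, we have $Q\le\min(a,\vartheta_k(g)H)$. The variables $g$ and $H$ are independent, and $\E\vartheta_k(g)\lesssim b+k$. Jensen's inequality, applied conditionally on $H$, gives
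\begin{equation}\label{EQ}
\E Q\ \lesssim\ (b+k)\,\E\min(1,H).
\end{equation}
For $k=r$ we have $H_0=0$, $m=M$ and $b+k=N$. So \eqref{master} and \eqref{EQ} prove part (ii).

\medskip\noindent
\emph{Step 3: the last term of \eqref{master}.}
We claim that
\begin{equation}\label{assoc}
\E\varphi(g)\ge0\qquad\text{implies}\qquad\E\big(H_0\,\varphi(g)\big)\ge0 .
\end{equation}
Condition on $B$ and on the eigenvectors of $GG^*$. These are independent of the ordered eigenvalues $g=g_1>\dots>g_a$ of $GG^*$. The density of $(g_1,\dots,g_a)$ is $\prod_{i<j}(g_i-g_j)$ times a product of functions of one variable. It is log-supermodular on the ordered chamber, which is a sublattice of $\R^a$. By the FKG inequality, any two square-integrable decreasing functions of $(g_1,\dots,g_a)$ are therefore nonnegatively correlated \cite{DH,KR}. By \eqref{decomp}, every $l_i$ is increasing in every $g_j$. So $H_0$ is decreasing in every $g_j$, and it is bounded by $H$. As $\varphi(g)$ is decreasing too, the conditional mean of $H_0\varphi(g)$ is at least the conditional mean of $H_0$ times $\E\varphi(g)$. This proves \eqref{assoc}.

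\medskip\noindent
\emph{Step 4: proof of (iii).}
Suppose first that $b\ge16a$, so that $k=0$, $Q=0$ and $t_0=b-a-1$. By \eqref{gnorm}, we have $\E\varphi(g)\ge0$ provided that
\[
(\sqrt a+\sqrt b+2)^2\ \le\ 2(b-a-1).
\]
This holds when $b\ge16a$ and $b\ge300$. Then \eqref{master} and \eqref{assoc} bound the risk by $d$.

Suppose now that $b<16a$. If $k=r$, the last term of \eqref{master} vanishes. Otherwise $k=(c_1+34)b$. Since $t_k\ge2k-1$, \eqref{gnorm} then gives
\[
\big\|(\vartheta_k(g)-t_k)_+\big\|_{L_2}\ \le\ k+1+c_1a+32b\ \le\ 2k-1\ \le\ t_k .
\]
So $\E\varphi(g)\ge0$, and the last term of \eqref{master} may be dropped by \eqref{assoc}. In either case $k\lesssim b$ and $m\lesssim b$. From \eqref{master} and \eqref{EQ} we conclude that, for $b\ge2$,
\[
\E\hs{\hat C_k-C}\ \le\ d-\Big(\frac{b^2}{64}-c\,b^{3/2}\sqrt{\log b}\Big)\E\min(1,H).
\]
The bracket is nonnegative once $b$ exceeds an absolute constant.\hfill$\square$

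\section{Proof of Theorem \ref{thm:rankone}}\label{sec:proofexc}

The argument is an integration by parts in the parameter, as in the van Trees inequality \cite{GL} and its equivariant form \cite{Wa}, carried to second order.

Let $C=\lambda uv^*$, where $u$ and $v$ are uniform on the unit spheres of $\R^{a+1}$ and $\R^{b+1}$, and $\lambda,u,v$ are independent. Let $\lambda>0$ have density $p(\lambda)=K\lambda\,\omega(\log\lambda)^2$, where $\omega\neq0$ is smooth with compact support and $K$ is the normalizing constant. Since $C=X-\En$,
\[
\mathcal B(\mu)\ =\ (a+1)(b+1)-\E\hs{\E(\En\,|\,X)} .
\]
By Jensen's inequality, it suffices to find a random matrix $\Xi$ with $\E(\Xi\,|\,X)=\E(\En\,|\,X)$ and $\E\hs\Xi<ab$.

With $P_u=\id-uu^*$ and $P_v=\id-vv^*$, put
\[
z=u^*Xv-\lambda,\qquad x=P_uXv,\qquad y=P_vX^*u,\qquad G=P_uXP_v .
\]
Then $\En=z\,uv^*+xv^*+uy^*+G$. Given $(\lambda,u,v)$, the variables $z,x,y,G$ are independent standard Gaussians in spaces of dimensions $1,a,b,ab$.

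The posterior density of $(\lambda,u,v)$ is proportional to $p(\lambda)\exp(\lambda u^*Xv-\lambda^2/2)$. Integration by parts in $\lambda$ shows that
\[
S_1=\big(z+p'(\lambda)/p(\lambda)\big)uv^*
\]
has conditional mean zero given $X$. For fixed $\eta\in\R^{a+1}$, the vector field $P_u\eta$ on the sphere has divergence $-a\,u^*\eta$. So for smooth $f$, and for $\eta$ not depending on $u$, integration by parts in $u$ gives
\[
\E\big((\lambda fx-afu+\nabla_uf)^*\eta\ \big|\ X\big)\ =\ 0,
\]
where $\nabla_u$ is the spherical gradient. Apply this with $(f,\eta)$ equal to $(v^*e_j/\lambda,\,e_i)$, $(y^*e_j/\lambda^2,\,e_i)$ and $(u^*e_i/\lambda^2,\,XP_ve_j)$, where the $e_i$ are the coordinate vectors. We obtain the $(i,j)$-entries of three matrices with conditional mean zero:
\[
S_2=xv^*-\frac a\lambda uv^*,\qquad
S_3=\frac{xy^*}\lambda+\frac{G-a\,uy^*}{\lambda^2},\qquad
S_4=\frac{ux^*G}\lambda+\frac{G-a\,uy^*}{\lambda^2}.
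\]
Exchanging the roles of $u$ and $v$ gives two more:
\[
S_5=uy^*-\frac b\lambda uv^*,\qquad S_6=\frac{Gyv^*}\lambda+\frac{G-b\,xv^*}{\lambda^2}.
\]
Let $\Xi:=\En-(S_1+\dots+S_6)$, that is,
\[
\Xi=\Big(\frac{a+b}\lambda-\frac{p'}p\Big)uv^*+\Big(1-\frac3{\lambda^2}\Big)G-\frac{xy^*+ux^*G+Gyv^*}\lambda+\frac{2a\,uy^*+b\,xv^*}{\lambda^2}.
\]
Given $(\lambda,u,v)$, the seven summands are orthogonal in $L_2$, and each of $G$, $xy^*$, $ux^*G$, $Gyv^*$ has second moment $ab$. Therefore
\begin{align*}
\E\hs\Xi-ab\ &=\ \E\Big[\Big(\frac{a+b}\lambda-\frac{p'}p\Big)^2-\frac{3ab}{\lambda^2}+\frac{ab(9+4a+b)}{\lambda^4}\Big]\\
&=\ K\int\Big[4\omega'(t)^2+\Big((a+b-1)^2-3ab+ab(9+4a+b)\e^{-2t}\Big)\omega(t)^2\Big]dt .
\end{align*}
In the last step we substituted $t=\log\lambda$ and used $\int\omega\omega'=0$. By assumption, $(a+b-1)^2-3ab<0$. Dilating $\omega$ makes $\int\omega'^2/\int\omega^2$ arbitrarily small. Translating it to the right then makes $\e^{-2t}$ arbitrarily small on its support. For such $\omega$ the integral is negative.\hfill$\square$

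\end{document}
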